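\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notion}[theorem]{}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\tCu}{\underline{\mathrm{Cu}}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\tK}{\underline{\mathrm{K}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\tG}{\underline{G}}
\newcommand{\tH}{\underline{H}}
\newcommand{\dn}[1]{\langle #1\rangle}

\begin{document}

\title[Total Cuntz semigroup and intervals]{The total Cuntz semigroup as a monoid of intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

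\begin{abstract}
In this paper, we give a short proof of the theorem of An and Liu that the total Cuntz semigroup and the ordered total K-theory are naturally equivalent functors on unital, separable, K-pure $C^*$-algebras of stable rank one and real rank zero. We check directly that taking suprema is an isomorphism from the monoid of intervals in the positive cone of total K-theory onto the total Cuntz semigroup. No structure theory of the latter is needed, and the same argument covers the unitary Cuntz semigroup. We also prove that the total Cuntz semigroup is continuous, without constructing abstract inductive limits.
\end{abstract}

\maketitle

\section*{Introduction}

The Cuntz semigroup \cite{Cu} compares the positive elements of a $C^*$-algebra much as the Murray--von Neumann semigroup $V(A)$ compares its projections. Coward, Elliott and Ivanescu \cite{CEI} showed that its stabilized form $\Cu(A)$ is a continuous functor into a category of ordered monoids. For separable algebras of real rank zero, $\Cu(A)$ is the monoid of intervals in $V(A)$. This goes back to Perera \cite{P} in the stable rank one case, and to Antoine, Bosa and Perera \cite{ABP} in general.

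To take $\K_1$ into account, Cantier \cite{C1} attached to each Cuntz class the $\K_1$-group of the ideal it generates, which gives the unitary Cuntz semigroup $\Cu_1$. An and Liu \cite{AL} attached the K-groups with coefficients as well, and obtained the total Cuntz semigroup $\tCu$. Our purpose is to simplify the proof of their main result \cite[Theorem 5.9]{AL}.

\begin{theorem}\label{main}
The functors $\tCu_u$ and $\tK$ are naturally equivalent on the unital, separable, $\K$-pure $C^*$-algebras of stable rank one and real rank zero. In particular, either one is a classifying functor for these algebras exactly when the other is.
\end{theorem}

The proof in \cite{AL} first develops the structure of $\tCu(A)$: the axioms (O1)--(O4), compact containment, the compact elements, algebraicity and the Grothendieck group. It then applies Cantier's theorem that an algebraic $\Cu^\sim$-semigroup is the completion of its compact part, and obtains an inverse functor by general category theory.

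We use none of this structure. Knowing only that $\tCu(A)$ is an ordered monoid, we show that
$$
\Int(\tK(A)_+)\longrightarrow \tCu(A),\qquad X\longmapsto \sup X,
$$
is an isomorphism, where $\Int$ denotes the monoid of intervals. The point is that K-purity places both $\tK(A)_+$ and $\tCu(A)$ inside the product of $\Cu(A)$ with a single group. There the group coordinate is constant along increasing sequences, so the classical argument for $\Cu(A)$ applies. The structure of $\tCu(A)$ is then a consequence of the isomorphism, and the inverse functor is given by a formula.

The ingredients are known. Intervals are a concrete model of the completions in \cite[5.5]{APT} and \cite{C1}, and the use of purity (Lemma \ref{pure}) is that of \cite{AL}. At the end of \cite{AL} it is also stated, without proof, that the variant of $\tCu$ built from the images of the K-groups of ideals is equivalent to $\tK$ in real rank zero.

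Leaving out the coefficients, we recover \cite[Theorem 2.11]{AL}.

\begin{theorem}\label{unitary}
The functors $\Cu_{1,u}$ and $\K_*$ are naturally equivalent on the unital, separable $C^*$-algebras of stable rank one and real rank zero.
\end{theorem}

We also give a short proof of the continuity theorem \cite[Theorem 4.7]{AL}, which assumes neither purity nor real rank zero.

\begin{theorem}\label{cont}
On the unital, separable $C^*$-algebras of stable rank one, the functor $\tCu$ preserves inductive limits.
\end{theorem}

In \cite{AL} this rests on a construction of inductive limits in $\Cu^\sim$. Cantier's later and more general treatment \cite{C2} constructs limits in a category of systems of groups and in the target category. We construct no limits: one lifting lemma yields both the axioms and the universal property.

The paper has three sections. Section 1 contains the definitions and the standard facts we use. In Section 2, we prove Theorems \ref{main} and \ref{unitary}. In Section 3, which is not needed for them, we prove Theorem \ref{cont}.

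\section{Preliminaries}

\begin{notion}\rm
We write $C^*_{sr1}$ for the category of unital, separable $C^*$-algebras of stable rank one and $*$-homomorphisms. Ideals are closed and two-sided. We identify the ideals and the K-groups of $A$ with those of $A\otimes\mathcal K$, and write $\phi$ for $\phi\otimes{\rm id}_{\mathcal K}$.
\end{notion}

\begin{notion}\rm\label{axioms}
({\bf The category $\Cu^\sim$} \cite{CEI,C1}) An ordered monoid is an abelian monoid with a translation invariant partial order; $0$ need not be the least element. Write $s\ll t$ if every increasing sequence having a supremum above $t$ has a term above $s$. An element with $s\ll s$ is \emph{compact}, and $S_c$ denotes the set of compact elements of $S$. A $\Cu^\sim$-semigroup is an ordered monoid in which $0\ll0$ and

(O1) increasing sequences have suprema;

(O2) each element is the supremum of a $\ll$-increasing sequence;

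(O3) $s\ll t$ and $s'\ll t'$ imply $s+s'\ll t+t'$;

(O4) $\sup(s_n+t_n)=\sup s_n+\sup t_n$ for increasing sequences.

\noindent
A $\Cu^\sim$-morphism is a map of ordered monoids preserving $\ll$ and suprema of increasing sequences. All these notions are defined from order and addition, so they are transported by any isomorphism of ordered monoids.
\end{notion}

\begin{notion}\rm\label{cuntz}
({\bf The Cuntz semigroup}) For $a,b\in(A\otimes\mathcal K)_+$, write $a\lesssim b$ if $r_n^*br_n\to a$ for some sequence $(r_n)$. Antisymmetrizing gives the ordered monoid $\Cu(A)$, with direct sum as addition and $0$ as least element. It is a functor into $\Cu^\sim$ \cite{CEI}. Classes of projections are compact, and on projections $\lesssim$ is Murray--von Neumann subequivalence (see \cite{GP}). For $A\in C^*_{sr1}$, projections cancel, so $\K_0^+(A)$ with its usual order is an ordered submonoid of $\Cu(A)_c$.

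For $x=[a]$, let $I_x$ be the ideal of $A\otimes\mathcal K$ generated by $a$. Then $x\le y$ implies $I_x\subset I_y$.
\end{notion}

\begin{notion}\rm\label{totalK}
({\bf The total K-theory} \cite{S}, \cite[Section 4]{DG}) Put
$$
F(A)=\K_1(A)\oplus\bigoplus_{n\ge2}\K_*(A;\mathbb Z_n),\qquad \tK(A)=\K_0(A)\oplus F(A).
$$
With its grading and Bockstein operations, $\tK(A)$ is a $\Lambda$-module. A map is $\Lambda$-linear if it is a graded homomorphism commuting with these operations. The functors $F$ and $\tK$ preserve inductive limits and take countable values on separable algebras. There are natural exact sequences
\begin{equation}\label{bock}
0\to \K_i(A)/n\K_i(A)\to \K_i(A;\mathbb Z_n)\to \K_{1-i}(A),\qquad i=0,1.
\end{equation}

Let $A\in C^*_{sr1}$. For $x\le y$ in $\Cu(A)$, the inclusions of ideals induce maps $\delta_{x,y}:F(I_x)\to F(I_y)$ and $\delta_x:F(I_x)\to F(A)$. The Dadarlat--Gong cone is
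$$
\tK(A)_+=\{(e,\delta_e(g)) : e\in\K_0^+(A),\ g\in F(I_e)\}.
$$
It generates $\tK(A)$ since $I_{[1_A]}=A\otimes\mathcal K$. It is proper (it meets its negative only in $0$) since $\K_0^+(A)$ is proper and $I_0=0$.
\end{notion}

\begin{notion}\rm\label{totalCu}
({\bf The total Cuntz semigroup} \cite[Definition 3.5]{AL}) For $A\in C^*_{sr1}$, let
$$
\tCu(A)=\{(x,g): x\in\Cu(A),\ g\in F(I_x)\},
$$
where $(x,g)\le(y,h)$ means that $x\le y$ and $\delta_{x,y}(g)=h$, and
$$
(x,g)+(y,h)=(x+y,\ \delta_{x,x+y}(g)+\delta_{y,x+y}(h)).
$$
A $*$-homomorphism $\phi$ acts by $\Cu(\phi)$ on $x$, and by $F(\phi:I_x\to I_{\Cu(\phi)(x)})$ on $g$. As $F$ is a functor, this defines a functor into ordered monoids, and
$$
\alpha:\tCu(A)\to\Cu(A)\times F(A),\qquad \alpha(x,g)=(x,\delta_x(g)),
$$
is additive and natural. The pair $(S,u)=(\tCu(A),([1_A],0))$ is denoted by $\tCu_u(A)$. Its positive elements are the pairs $(x,0)$, and $(x,g)+(x,-g)=(2x,0)$. Since $1_A$ is full, it satisfies

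(U) $u\ge0$, every $s\ge 0$ is below $\sup_n nu$, and for every $s\in S$ there is $t\in S$ with $s+t\ge0$.
\end{notion}

\begin{notion}\rm\label{cats}
({\bf The total Cuntz category} \cite[3.13, 5.1]{AL}) An object of the category $\tCu$ is a $\Cu^\sim$-semigroup $S$ with a $\Lambda$-module structure on the Grothendieck group $\Gr(S_c)$. A morphism is a $\Cu^\sim$-morphism $f$ whose restriction $f_c$ to compact elements induces a $\Lambda$-linear map $\Gr(f_c)$.

Let $\rho:S_c\to\Gr(S_c)$ be the canonical map. The category $\tCu_u$ consists of the pairs $(S,u)$ satisfying (U), with $S\in\tCu$, $u$ compact and $\rho(S_c)$ proper. Its morphisms $(S,u)\to(T,v)$ are the $\tCu$-morphisms with $f(u)\le v$.

Let $\Lambda_u$ be the category of triples $(L,L_+,u)$, where $L$ is a $\Lambda$-module, $L_+$ is a proper generating cone and $u\in L_+$. Its morphisms are the positive $\Lambda$-linear maps with $\xi(u)\le v$. We regard $\tK$ as a functor into $\Lambda_u$, with $u=[1_A]$, and we have the functor
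$$
\tH:\tCu_u\to\Lambda_u,\qquad (S,u)\mapsto(\Gr(S_c),\rho(S_c),\rho(u)),\quad f\mapsto\Gr(f_c).
$$

The $\Lambda$-module structure on $\Gr(\tCu(A)_c)$ is the one pulled back from $\tK(A)$ by $\alpha$. We will prove that this makes sense and that $\tCu_u(A)$ belongs to $\tCu_u$.
\end{notion}

\section{$\tCu$ and $\tK$}

In this section, we compute the total Cuntz semigroup of a K-pure algebra of real rank zero, and deduce Theorems \ref{main} and \ref{unitary}.

\begin{definition}
A $C^*$-algebra $A$ is \emph{$\K$-pure} if, for each ideal $I$ and $i=0,1$, the map $\K_i(I)\to\K_i(A)$ is injective and $\K_i(I)\cap n\K_i(A)=n\K_i(I)$ for all $n\geq 2$. Let $\mathcal P$ be the class of K-pure algebras of real rank zero in $C^*_{sr1}$.
\end{definition}

The A$\mathcal{HD}$ algebras of real rank zero, which are named separately in \cite[Theorem 5.9]{AL}, are K-pure by \cite[Proposition 4.4]{DE}. The next lemma is \cite[Lemma 5.5]{AL}; we include the proof.

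\begin{lemma}\label{pure}
If $A$ is $\K$-pure, then $F(I)\to F(A)$ is injective for each ideal $I$.
\end{lemma}
\begin{proof}
Compare the sequences \eqref{bock} for $I$ and for $A$. By hypothesis, the maps between the left terms and between the right terms are injective. Hence so is the map between the middle terms.
\end{proof}

\begin{notion}\rm
({\bf Intervals}) Let $M$ be a countable ordered monoid, and put $\dn a=\{b\in M:b\le a\}$. An \emph{interval} is a nonempty, upward directed, downward closed subset of $M$. By countability, the intervals are exactly the sets $\bigcup_n\dn{a_n}$ with $(a_n)$ increasing. Order the set $\Int(M)$ of intervals by inclusion. For intervals $X,Y$ and a map $f:M\to N$ of countable ordered monoids, set
$$
X+Y=\bigcup_{a\in X,\,b\in Y}\dn{a+b},\qquad \Int(f)(X)=\bigcup_{a\in X}\dn{f(a)}.
$$
If $X=\bigcup\dn{a_n}$ and $Y=\bigcup\dn{b_n}$, these sets are $\bigcup\dn{a_n+b_n}$ and $\bigcup\dn{f(a_n)}$. So $\Int$ is a functor into ordered monoids. The following fact is standard.
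\end{notion}

\begin{lemma}\label{int}
$\Int$ is a functor into $\Cu^\sim$, and $a\mapsto\dn a$ is a natural isomorphism of $M$ onto $\Int(M)_c$.
\end{lemma}
\begin{proof}
An increasing union of intervals is an interval, and both addition and $\Int(f)$ commute with such unions. This gives (O1), (O4) and the preservation of suprema. Next, $X\ll Y$ if and only if $X\subset\dn a$ for some $a\in Y$. The condition is necessary because $Y=\bigcup\dn{b_n}$, and sufficient because suprema are unions. It gives (O3) and the preservation of $\ll$. It also shows that the compact intervals are the $\dn a$, whence (O2) and $0\ll0$.
\end{proof}

\begin{definition}\label{defG}
Let $\tK(\mathcal P)\subset\Lambda_u$ and $\tCu_u(\mathcal P)\subset\tCu_u$ be the full subcategories of objects isomorphic to the invariants of algebras in $\mathcal P$. For $(L,L_+,u)\in\tK(\mathcal P)$, let $L_0$ be the $\K_0$-summand of $L$, and order the monoid $L_+$ by
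$$
a\preceq b\iff b-a\in L_+\cap L_0 .
$$
Intervals in $L_+$ are always taken with respect to $\preceq$. A morphism $\xi$ preserves $\preceq$ and satisfies $\xi(u)\preceq v$. Define
$$
\tG(L,L_+,u)=(\Int(L_+),\dn u),\qquad \tG(\xi)=\Int(\xi|_{L_+}).
$$
\end{definition}

\begin{proposition}\label{key}
For $A\in\mathcal P$, there is a natural isomorphism of ordered monoids
$$
\theta_A:\Int(\tK(A)_+)\to\tCu(A)
$$
such that $\alpha(\theta_A\dn a)=a$ for all $a\in\tK(A)_+$.
\end{proposition}
\begin{proof}
By Lemma \ref{pure}, we may regard each $F(I)$ as a subgroup of $F(A)$, and the maps $\delta$ as inclusions. Then $\alpha$ identifies $\tCu(A)$ with
$$
\{(x,g)\in\Cu(A)\times F(A): g\in F(I_x)\}.
$$
Here addition and the action of $*$-homomorphisms are coordinatewise, and $(x,g)\le(y,h)$ means $x\le y$ and $g=h$. The ordered submonoid of pairs with $x\in\K_0^+(A)$ is $(\tK(A)_+,\preceq)$.

The second coordinate of an increasing sequence is constant. So each interval has the form $X=\bigcup_n\dn{(e_n,g)}$ with $(e_n)$ increasing, and it has a supremum in $\tCu(A)$, namely
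$$
\theta_A(X):=\sup X=(\sup\nolimits_n e_n,\ g).
$$
This map is additive by (O4) in $\Cu(A)$, and natural because $\Cu(\phi)$ preserves suprema. Since the elements of $\K_0^+(A)$ are compact in $\Cu(A)$,
$$
X=\{a\in\tK(A)_+: a\le\theta_A(X)\}.
$$
Hence $X\subset Y$ if and only if $\theta_A(X)\le\theta_A(Y)$.

For surjectivity, let $(x,g)\in\tCu(A)$ with $x=[b]$. By real rank zero, $\overline{b(A\otimes\mathcal K)b}$ has an increasing approximate unit $(p_n)$ of projections \cite{BP}. Put $e_n=[p_n]$. From $p_nbp_n\lesssim p_n\lesssim b$ and $p_nbp_n\to b$, we get
$$
x=\sup\nolimits_n e_n,\qquad I_x=\overline{\textstyle\bigcup_n I_{e_n}}.
$$
Since $F$ is continuous, $g\in F(I_{e_k})$ for some $k$. Thus $(x,g)$ is the image of $\bigcup_{n\ge k}\dn{(e_n,g)}$.
\end{proof}

Now we can state and prove the precise form of Theorem \ref{main}.

\begin{theorem}\label{equiv}
On the class $\mathcal P$, we have natural isomorphisms
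$$
\tG\circ\tK\simeq\tCu_u\quad\text{and}\quad \tH\circ\tCu_u\simeq\tK .
$$
Moreover, $\tG$ and $\tH$ are mutually inverse equivalences between $\tK(\mathcal P)$ and $\tCu_u(\mathcal P)$. In particular, $\tK$ classifies a subclass of $\mathcal P$ if and only if $\tCu_u$ does.
\end{theorem}
\begin{proof}
By Lemma \ref{int}, $\Int(L_+)$ is a $\Cu^\sim$-semigroup with compact part $L_+$. The Grothendieck group of $L_+$ is the $\Lambda$-module $L$, and $\tG(\xi)$ induces $\xi$ on it. Condition (U) passes from $\tCu_u(A)$ to $\tG(\tK(A))$ through $\theta_A$. Thus $\tG$ is a functor into $\tCu_u$, and $\tH\circ\tG\simeq{\rm id}$.

Transporting this structure by $\theta_A$, we see that $A\mapsto\tCu_u(A)$ is a functor into $\tCu_u$ and that $\tG\circ\tK\simeq\tCu_u$. Since $\alpha(\theta_A\dn a)=a$, the resulting $\Lambda$-module structure is the one prescribed in \ref{cats}. Applying $\tH$ gives $\tH\circ\tCu_u\simeq\tK$.

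Any morphism $f$ between two values of $\tG$ equals $\tG(\tH(f))$, because the two maps agree on each $\dn a$ and preserve suprema. Every object of $\tCu_u(\mathcal P)$ is isomorphic to a value of $\tG$, so $\tG$ is an equivalence with inverse $\tH$.

In particular, for $A,B\in\mathcal P$, the morphisms $\tCu_u(A)\to\tCu_u(B)$ correspond bijectively to the morphisms $\tK(A)\to\tK(B)$. Isomorphisms correspond to isomorphisms, and $\tCu(\phi)$ corresponds to $\tK(\phi)$. This proves the last assertion.
\end{proof}

\begin{notion}\rm
({\bf The unitary case}) Replacing $F$ by $\K_1$ in \ref{totalCu} gives Cantier's description of $\Cu_1(A)$ and $\Cu_{1,u}(A)$ \cite[Theorem 4.8]{C1}. The same replacement in \ref{totalK} gives $\K_*(A)$ with its usual cone of pairs $([p],[w])$, where $w$ is a unitary of $p(A\otimes\mathcal K)p$. Indeed, the inclusion of this corner in $I_{[p]}$ is an isomorphism on $\K_1$ \cite{B}, and each $\K_1$-class of a unital algebra of stable rank one is represented by one of its unitaries \cite{R}.

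As in the proof of \cite[Theorem 2.11]{AL}, the morphisms between the invariants $\K_*$ are the positive homomorphisms which carry $\K_0^+$ into $\K_0^+$ and satisfy $\xi(u)\le v$. Define $G$ and $H_*$ like $\tG$ and $\tH$, omitting the $\Lambda$-module structures. Then Theorem \ref{unitary} reads as follows.
\end{notion}

\begin{corollary}
On the algebras of real rank zero in $C^*_{sr1}$, we have $G\circ\K_*\simeq\Cu_{1,u}$ and $H_*\circ\Cu_{1,u}\simeq\K_*$.
\end{corollary}
\begin{proof}
For each ideal $I$, projections in matrix algebras over $A/I$ lift to projections \cite{BP}. So the exponential map vanishes, and $\K_1(I)\to\K_1(A)$ is injective. With this in place of Lemma \ref{pure}, the proofs of Proposition \ref{key} and Theorem \ref{equiv} apply to $F=\K_1$.
\end{proof}

\begin{remark}
The unital A$\mathcal{HD}$ algebras of real rank zero with slow dimension growth are classified by $\tK$ \cite[Theorem 9.1]{DG}, and hence by $\tCu_u$, as concluded in \cite{AL}. Purity cannot be omitted from Theorem \ref{equiv}: An and Liu \cite{AL2} later found two algebras of stable rank one and real rank zero which are distinguished by $\tCu_u$ but not by $\tK$.
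\end{remark}

\section{Continuity of $\tCu$}

In this section, the algebras are arbitrary objects of $C^*_{sr1}$. We prove Theorem \ref{cont} by lifting known properties of $\Cu$ along the natural map
$$
\pi:\tCu(A)\to\Cu(A),\qquad \pi(x,g)=x .
$$

\begin{notion}\rm\label{sups}
({\bf Suprema}) For $s=(x,g)$, the map $y\mapsto(y,\delta_{x,y}(g))$ is an order isomorphism from $\{y:y\ge x\}$ onto $\{t:t\ge s\}$, with inverse $\pi$. An increasing sequence $(s_n)$ and all its upper bounds lie above $s_1$. Hence the sequence has a supremum, and an upper bound $t$ is the supremum exactly when $\pi(t)=\sup\pi(s_n)$. It follows from the corresponding facts for $\Cu$ that $\tCu(A)$ satisfies (O1) and (O4), and that $\tCu(\phi)$ preserves suprema of increasing sequences.
\end{notion}

\begin{notion}\rm\label{chains}
({\bf Chains}) Let $A=A_\infty$ be the limit of a sequence $(A_i,\phi_{ij})$ in $C^*_{sr1}$. For $s$ in $\Cu(A_i)$ or $\tCu(A_i)$, write $s^j$ for its image at stage $j$, where $i\le j\le\infty$. A \emph{chain} is a sequence $(s_i)_{i\ge k}$, with $s_i$ at stage $i$, such that $s_i^{i+1}\le s_{i+1}$. These are the eventually-increasing sequences of \cite{AL}. The chain is \emph{rapid} if $s_i^{i+1}\ll s_{i+1}$ for all $i\ge k$. Its \emph{limit} is $\lim s_i:=\sup_i s_i^\infty$.

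We use four facts about the ordinary Cuntz semigroup.

(a) For each ideal $J$, the set $\{x\in\Cu(A):I_x\subset J\}$ is closed under suprema of increasing sequences \cite[5.1]{APT}.

(b) $\Cu(A)_c=\K_0^+(A)$ \cite{BC,CEI}.

(c) Each element of $\Cu(A)$ is the limit of a rapid chain.

(d) If $(x_i)$ and $(y_i)$ are rapid chains with $\lim x_i\le\lim y_i$, then for each $i$ we have $x_i^j\le y_j$ for all large $j$.

\noindent
The last two come from the description of $\Cu(A)$ as an inductive limit in \cite[Theorem 2 and its proof]{CEI}.
\end{notion}

\begin{lemma}\label{lift}
In the setting of \ref{chains}, let $t\in\tCu(A)$.

{\rm (i)} Every chain with limit $\pi(t)$ has a tail which lifts along $\pi$ to a chain with limit $t$.

{\rm (ii)} Let $(t_j)$ be a chain with limit $t$, and let $r\in\tCu(A_i)$. If $r^\infty\le t$ and $\pi(r^m)\le\pi(t_m)$ for some finite $m$, then $r^j\le t_j$ for all large $j$.
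\end{lemma}
\begin{proof}
Write $t=(x,g)$, and let $(x_j)$ be any chain with limit $x$. The ideals $I_{x_j}$ form an inductive system, whose limit is the ideal $J=\overline{\bigcup_j\phi_{j\infty}(I_{x_j})}$ of $A\otimes\mathcal K$. We have $I_{x_j^\infty}\subset J\subset I_x$ for all $j$, so $J=I_x$ by (a). Therefore
$$
F(I_x)=\varinjlim F(I_{x_j}).
$$

(i) Choose $k$ and $g_k\in F(I_{x_k})$ mapping to $g$, and let $g_j$ be its image in $F(I_{x_j})$. Then $((x_j,g_j))_{j\ge k}$ is a chain, and its limit is $t$ by \ref{sups}.

(ii) Write $t_j=(x_j,g_j)$ and $r^m=(z,h)$; then $\lim x_j=x$ by \ref{sups}. The elements $\delta_{z,x_m}(h)$ and $g_m$ of $F(I_{x_m})$ both map to $g$. So for large $j$ they have the same image $g_j$ in $F(I_{x_j})$, which means that $r^j\le t_j$.
\end{proof}

For a constant sequence, the lemma gives the structure theory of \cite[Section 3]{AL}; compare \cite{C2}. The device of adding the unit, at the end of the next proof, is taken from \cite{AL}.

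\begin{proposition}\label{functor}
For $A\in C^*_{sr1}$ and $s,t\in\tCu(A)$,
\begin{equation}\label{wb}
s\ll t\iff s\le t\ \text{ and }\ \pi(s)\ll\pi(t).
\end{equation}
The assignment $A\mapsto\tCu_u(A)$ is a functor $C^*_{sr1}\to\tCu_u$, and $\alpha$ induces a natural isomorphism $\tH\circ\tCu_u\simeq\tK$.
\end{proposition}
\begin{proof}
We apply Lemma \ref{lift} with $A_i=A$ and identity maps. Suppose that $s\le t$ and $\pi(s)\ll\pi(t)$. If $(t_n)$ is increasing and $t\le\sup t_n$, then $\pi(s)\le\pi(t_m)$ for some $m$, so $s\le t_n$ for large $n$ by (ii). Thus $s\ll t$.

Given any $t$, use (i) to lift a tail of a $\ll$-increasing sequence with supremum $\pi(t)$ to an increasing sequence $(t_n)$ with supremum $t$. It is $\ll$-increasing by the first paragraph, which proves (O2). If $s\ll t$, then $s\le t_n$ for some $n$, so $\pi(s)\ll\pi(t)$. This proves \eqref{wb}. Now (O3), $0\ll0$ and the preservation of $\ll$ by $\tCu(\phi)$ are inherited from $\Cu$.

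By \eqref{wb} and (b), $\alpha$ maps $\tCu(A)_c$ onto the proper generating cone $\tK(A)_+$. If $\alpha(s)=\alpha(t)$, then $s+([1_A],0)=t+([1_A],0)$, since $1_A$ is full. Hence $\alpha$ induces a natural isomorphism $\Gr(\tCu(A)_c)\cong\tK(A)$ which matches the cones and the units. The remaining assertions follow.
\end{proof}

Now we prove Theorem \ref{cont}. Once (c) and (d) have been lifted, the argument is the usual one for the universal property, as in \cite{CEI}.

\begin{theorem}\label{limit}
Let $A=\varinjlim(A_i,\phi_{ij})$ in $C^*_{sr1}$. Then $\tCu(A)$, with the maps $\tCu(\phi_{i\infty})$, is the inductive limit of $(\tCu(A_i),\tCu(\phi_{ij}))$ in the category $\tCu$.
\end{theorem}
\begin{proof}
By \eqref{wb}, a chain is rapid if and only if its image under $\pi$ is. So the two parts of Lemma \ref{lift} show that (c) and (d) hold with $\tCu$ in place of $\Cu$.

Let $\psi_i:\tCu(A_i)\to T$ be compatible $\tCu$-morphisms. For $t\in\tCu(A)$, choose a rapid chain $(t_j)$ with limit $t$. Any compatible morphism $\omega:\tCu(A)\to T$ must satisfy
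$$
\omega(t)=\sup\nolimits_j\psi_j(t_j),
$$
and we take this as the definition. By (d), $\omega$ is well defined and order preserving. It is a monoid map by (O3), (O4) and $0\ll0$.

If $r\in\tCu(A_i)$ is the supremum of a $\ll$-increasing sequence $(r_j)_{j\ge i}$ in $\tCu(A_i)$, then $(r_j^j)_{j\ge i}$ is a rapid chain with limit $r^\infty$. Thus $\omega(r^\infty)=\sup_j\psi_i(r_j)=\psi_i(r)$, and $\omega$ is compatible with the $\psi_i$.

If $s\ll t$, then $s\le t_j^\infty$ for some $j$, so
$$
\omega(s)\le\psi_j(t_j)\ll\psi_{j+1}(t_{j+1})\le\omega(t).
$$
If $t$ is the supremum of an increasing sequence $(v_n)$, then each $t_j^\infty\ll t$ is below some $v_n$, so
$$
\omega(t)=\sup\nolimits_j\omega(t_j^\infty)\le\sup\nolimits_n\omega(v_n)\le\omega(t).
$$
Hence $\omega$ is a $\Cu^\sim$-morphism.

Finally, under the identifications of Proposition \ref{functor}, each composite $\Gr(\omega_c)\circ\tK(\phi_{i\infty})=\Gr((\psi_i)_c)$ is $\Lambda$-linear. Since $\tK(A)=\varinjlim\tK(A_i)$ as a $\Lambda$-module, $\Gr(\omega_c)$ is $\Lambda$-linear.
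\end{proof}

\begin{remark}
As in \cite{AL}, we have worked with sequences. The case of a directed index set $D$, with $A$ and all $A_i$ separable, follows. Every countable subset of $D$ lies in a countable directed subset $E$ with $\varinjlim_{i\in E}A_i=A$. To find $E$, first add countably many indices so that the images are dense in $A$. Then repeatedly add upper bounds of pairs, and countably many indices $j$ which compute $\|\phi_{i\infty}(a)\|=\inf_j\|\phi_{ij}(a)\|$ on a countable dense subset of each $A_i$ already included.

Such an $E$ has a cofinal sequence, so Theorem \ref{limit} gives a unique $\omega_E$ compatible with $\psi_i$ for $i\in E$. Any two such sets lie in a third. By uniqueness, $\omega_E$ does not depend on $E$, and so it is compatible with every $\psi_i$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL} Q. An and Z. Liu, \emph{A total Cuntz semigroup for $C^*$-algebras of stable rank one}, J. Funct. Anal. 284 (2023); arXiv:2201.10763. Numbering refers to the arXiv version of January 2022.

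\bibitem{AL2} Q. An and Z. Liu, \emph{Total Cuntz semigroup, extension and Elliott conjecture with real rank zero}, arXiv:2303.06835.

\bibitem{ABP} R. Antoine, J. Bosa and F. Perera, \emph{Completions of monoids with applications to the Cuntz semigroup}, Internat. J. Math. 22 (2011), 837--861.

\bibitem{APT} R. Antoine, F. Perera and H. Thiel, \emph{Tensor products and regularity properties of Cuntz semigroups}, Mem. Amer. Math. Soc. 251 (2018), no. 1199.

\bibitem{B} L. G. Brown, \emph{Stable isomorphism of hereditary subalgebras of $C^*$-algebras}, Pacific J. Math. 71 (1977), 335--348.

\bibitem{BP} L. G. Brown and G. K. Pedersen, \emph{$C^*$-algebras of real rank zero}, J. Funct. Anal. 99 (1991), 131--149.

\bibitem{BC} N. P. Brown and A. Ciuperca, \emph{Isomorphism of Hilbert modules over stably finite $C^*$-algebras}, J. Funct. Anal. 257 (2009), 332--339.

\bibitem{C1} L. Cantier, \emph{A unitary Cuntz semigroup for $C^*$-algebras of stable rank one}, J. Funct. Anal. 281 (2021); arXiv:2012.04338.

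\bibitem{C2} L. Cantier, \emph{A systematic approach for invariants of $C^*$-algebras}, arXiv:2304.08836.

\bibitem{CEI} K. T. Coward, G. A. Elliott and C. Ivanescu, \emph{The Cuntz semigroup as an invariant for $C^*$-algebras}, J. Reine Angew. Math. 623 (2008), 161--193.

\bibitem{Cu} J. Cuntz, \emph{Dimension functions on simple $C^*$-algebras}, Math. Ann. 233 (1978), 145--153.

\bibitem{DE} M. Dadarlat and S. Eilers, \emph{Compressing coefficients while preserving ideals in K-theory for $C^*$-algebras}, K-Theory 14 (1998), 281--304.

\bibitem{DG} M. Dadarlat and G. Gong, \emph{A classification result for approximately homogeneous $C^*$-algebras of real rank zero}, Geom. Funct. Anal. 7 (1997), 646--711.

\bibitem{GP} E. Gardella and F. Perera, \emph{The modern theory of Cuntz semigroups of $C^*$-algebras}, EMS Surv. Math. Sci. 13 (2026), 133--214.

\bibitem{P} F. Perera, \emph{The structure of positive elements for $C^*$-algebras with real rank zero}, Internat. J. Math. 8 (1997), 383--405.

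\bibitem{R} M. A. Rieffel, \emph{The homotopy groups of the unitary groups of non-commutative tori}, J. Operator Theory 17 (1987), 237--254.

\bibitem{S} C. Schochet, \emph{Topological methods for $C^*$-algebras IV: mod $p$ homology}, Pacific J. Math. 114 (1984), 447--468.

\end{thebibliography}

\end{document}
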